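\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\title[Spectral invariant subspaces]{A short proof of the Dutkay--Jorgensen theorem on spectral invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard triple defines a self-affine measure $\mu$ and a random walk on $\R^d$. Dutkay and Jorgensen gave conditions under which the probability that the walk from $x$ approaches an invariant affine subspace equals $\sum_{\lambda\in\Lambda}|\hat\mu(x+\lambda)|^2$, for an explicit set $\Lambda$. Their proof disintegrates $\mu$ and evaluates both sides through infinite products. We prove the identity without evaluating either side. One inequality is Fatou's lemma. The other holds because each term of the sum is the probability of a single path. Three of the original hypotheses turn out to be unnecessary.
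\end{abstract}

\maketitle

\section{The theorem}

\subsection*{Setting}
Write $e(t)=e^{2\pi it}$. Let $R$ be an expanding $d\times d$ integer matrix and put $S=R^T$. Let $B,L\subset\Z^d$ be sets of size $N$, both containing $0$. We assume that $(R,B,L)$ is a \emph{Hadamard triple}: the matrix $N^{-1/2}\big(e(b\cdot S^{-1}l)\big)_{b\in B,\,l\in L}$ is unitary. Let $\mu$ be the equal-weight invariant probability measure of the maps $t\mapsto R^{-1}(t+b)$, $b\in B$. A \emph{spectrum} of a measure is a set $\Lambda$ such that the functions $t\mapsto e(\lambda\cdot t)$, $\lambda\in\Lambda$, form an orthonormal basis of its $L^2$ space.

Put $\hat\mu(x)=\int e(x\cdot t)\,d\mu(t)$ and
\[
m(x)=\frac1N\sum_{b\in B}e(b\cdot x),\qquad W=|m|^2,\qquad \phi=|\hat\mu|^2,\qquad Q_A(x)=\sum_{a\in A}\phi(x+a).
\]
The Fourier transform of the invariance equation of $\mu$ is
\begin{equation}\label{scale}
\hat\mu(x)=m(S^{-1}x)\,\hat\mu(S^{-1}x),\qquad\text{whence}\qquad \hat\mu(x)=\prod_{k\ge1}m(S^{-k}x).
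\end{equation}
Let $\sigma_lx=S^{-1}(x+l)$. Orthogonality of the rows of the Hadamard matrix gives
\begin{equation}\label{rows}
\sum_{l\in L}e\big((b-b')\cdot\sigma_lx\big)=N\delta_{bb'}\qquad(b,b'\in B).
\end{equation}
Summing over $b,b'$ gives $\sum_lW(\sigma_lx)=1$. So there is a random walk that moves from $x$ to $\sigma_lx$ with probability $W(\sigma_lx)$. For a word $w=l_1\dots l_n$, let $\sigma_w=\sigma_{l_n}\cdots\sigma_{l_1}$, and let $[w]\subset L^{\mathbb N}$ be the set of infinite words beginning with $w$. The \emph{path measure} $P_x$ on $L^{\mathbb N}$ and the position $X_n$ of the walk from $x$ are given by
\[
P_x[w]=\prod_{k=1}^nW(\sigma_{l_1\dots l_k}x),\qquad X_n(\omega)=\sigma_{\omega_1\dots\omega_n}x.
\]
Every trajectory $(X_n(\omega))_n$ is bounded, because $\sum_k\|S^{-k}\|<\infty$.

For a nonempty closed set $F\subset\R^d$, put
\[
\cN(F)=\{\omega:\operatorname{dist}(X_n(\omega),F)\to0\}.
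\]
This Borel set does not depend on $x$. We call $F$ \emph{invariant} if $x\in F$, $l\in L$ and $W(\sigma_lx)>0$ imply $\sigma_lx\in F$.

A vector $g$ is an \emph{$S$-period} of $W$ if $W(\,\cdot+S^ng)=W$ for all $n\ge0$. The $S$-periods form a group $G$, with $\Z^d\subset G$ and $SG\subset G$. For $\Gamma\subset G$, put
\[
\Gamma_n=L+SL+\dots+S^{n-1}L+S^n\Gamma,\qquad \Lambda(\Gamma)=\bigcup_{n\ge0}\Gamma_n.
\]

\begin{theorem}[Dutkay--Jorgensen {\cite[Theorem 4.4]{DJ09}}]\label{main}
Let $F=\R^r\times\{y_0\}$ be invariant.
\begin{enumerate}
\item The subspace $V=\R^r\times\{0\}$ is $S$-invariant, so that $S=\left(\begin{smallmatrix}S_1&C\\0&S_2\end{smallmatrix}\right)$. There is $l^0=(l_1^0,l_2^0)\in L$ with $S_2^{-1}(y_0+l_2^0)=y_0$.
\item Let $B_1$ be the projection of $B$ to $\R^r$, and assume that
\begin{equation}\tag{E}\label{E}
\text{all fibres of the projection $B\to B_1$ have the same size.}
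\end{equation}
Let $\mu_1$ be the equal-weight invariant measure of the maps $t\mapsto(S_1^T)^{-1}(t+a)$, $a\in B_1$. Suppose that $\Lambda_1$ is a spectrum of $\mu_1$, and that $\Gamma=\Lambda_1\times\{-y_0\}$ satisfies $\Gamma\subset G$ and $\Gamma\subset L+S\Gamma$. Then
\begin{equation}\label{goal}
P_x(\cN(F))=\sum_{\lambda\in\Lambda(\Gamma)}|\hat\mu(x+\lambda)|^2\qquad\text{for all }x\in\R^d.
\end{equation}
\end{enumerate}
\end{theorem}

In the language of \cite{DJ09}, identity \eqref{goal} says that $F$ is a \emph{spectral invariant set} with spectrum $\Lambda(\Gamma)$. (We use the numbering of the arXiv version. There the hypothesis $\Gamma\subset L+S\Gamma$ is misprinted with $\Lambda$ for $\Lambda_1$.) The original statement has two more hypotheses, which we have omitted:
\begin{itemize}
\item[(O)] the system defining $\mu_1$ has no overlap;
\item[(H)] with $L_1=\{l_1:(l_1,l_2^0)\in L\}$, the matrix $(\#B_1)^{-1/2}\big(e(a\cdot S_1^{-1}l_1)\big)_{a\in B_1,\,l_1\in L_1}$ is unitary.
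\end{itemize}

\subsection*{Previous work}
The only proof of Theorem~\ref{main} that I know of is the original one. After establishing part (1), it takes five steps.
\begin{enumerate}
\item[(i)] It disintegrates $\mu$ over $\mu_1$, using (O).
\item[(ii)] It uses the fibre measures to write $Q_\Gamma$ as an infinite product of averaged filters.
\item[(iii)] It determines exactly which words lie in $\cN(F)$.
\item[(iv)] It uses (H) to write a path probability as a second infinite product, and matches the two products by a periodicity argument.
\item[(v)] It sums over initial words.
\end{enumerate}
The proofs of (i)--(iii) are imported from \cite{DJ07}.

Dutkay, Haussermann and Lai \cite{DHL} later proved that $\mu$ has a spectrum for every Hadamard triple. They also proved a no-overlap theorem, by which (H) implies (O). Their treatment of invariant subspaces again decomposes $\mu$ into fibre measures; see also \cite[Section 2.2]{DLW}. Completeness criteria for explicit families appear in \cite{DPS}, in \cite{DL} when all minimal invariant sets are cycles, and in \cite{AFJ} on the line. These spectrality results concern bases of all of $L^2(\mu)$. They do not state \eqref{goal}, whose two sides need not equal $1$.

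\subsection*{What is new}
Sections~\ref{sec:crit} and~\ref{sec:main} give a complete proof of Theorem~\ref{main} that eliminates steps (i)--(iv) and uses neither (O) nor (H). Its only tools are Fatou's lemma and Parseval's identity. The point is that $Q_\Gamma$ need only be known \emph{on $F$}, where it equals $1$. The resulting criterion, Proposition~\ref{crit}, applies to arbitrary closed sets.

The last two sections are supplements. Section~\ref{sec:fib} removes hypothesis \eqref{E} as well and deduces the companion result \cite[Corollary 4.5]{DJ09}. Section~\ref{sec:app} recovers the result on cycles and the planar example of \cite{DJ09}.

Several ingredients are standard. The path measures are due to Conze and Raugi \cite{CR}. The identity \eqref{B} below is the one used in step (v). Its summed form goes back to Jorgensen and Pedersen \cite{JP}, and Strichartz \cite{Str} passes to the limit in sums of this kind. Values of $\phi$ are read as masses of single paths in \cite{DJ07,DJ09} for cycles, and the same idea occurs for wavelets in \cite{Gun}. The argument for part (1) is that of \cite{DJ09}.

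\section{Two inequalities}\label{sec:crit}

For $w=l_1\dots l_n\in L^n$ and $g\in G$, put $T_wg=l_1+Sl_2+\dots+S^{n-1}l_n+S^ng$. Then
\begin{gather}
\sigma_wx+g=S^{-n}(x+T_wg),\label{A}\\
\phi(x+T_wg)=P_x[w]\,\phi(\sigma_wx+g),\label{B}\\
(w,g)\mapsto T_wg\ \text{ is injective on }L^n\times G.\label{C}
\end{gather}
Since $T_w=T_{l_1}\cdots T_{l_n}$ and $T_lG\subset G$, all three follow by induction from the case $n=1$. In that case \eqref{A} is the definition of $\sigma_l$, and \eqref{B} follows from \eqref{scale} and $W(\sigma_lx+g)=W(\sigma_lx)$. For \eqref{C}, if $l+Sg=l'+Sg'$, then $W(S^{-1}(l-l'))=W(g'-g)=W(0)=1$. Distinct columns of the Hadamard matrix are orthogonal, so $l=l'$, and then $g=g'$.

\begin{proposition}\label{crit}
Let $F\subset\R^d$ be nonempty and closed. Let $\Gamma\subset G$ have finitely many points in each bounded set, and suppose that
\[
-\Gamma\subset F,\qquad \Gamma\subset L+S\Gamma,\qquad Q_\Gamma\ge1\ \text{ on }F.
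\]
Then $P_x(\cN(F))=Q_{\Lambda(\Gamma)}(x)$ for all $x\in\R^d$.
\end{proposition}

\begin{proof}
Fix $x$ and write $\Lambda=\Lambda(\Gamma)$.

\emph{The sum is at least the probability.} By \eqref{C} and \eqref{B},
\[
Q_\Lambda(x)\ge Q_{\Gamma_n}(x)=\sum_{w\in L^n}P_x[w]\,Q_\Gamma(\sigma_wx)=\int Q_\Gamma(X_n)\,dP_x .
\]
The function $Q_\Gamma$ is a sum of nonnegative continuous functions, so it is lower semicontinuous. For $\omega\in\cN(F)$, the bounded sequence $X_n(\omega)$ has all its limit points in $F$. Hence $\liminf_nQ_\Gamma(X_n(\omega))\ge1$. Fatou's lemma gives $Q_\Lambda(x)\ge P_x(\cN(F))$.

\emph{The sum is at most the probability.} For each $\lambda\in\Lambda$, choose a representation $\lambda=T_{\omega_1\dots\omega_k}\gamma_k$ with $\gamma_k\in\Gamma$. Since $\Gamma\subset L+S\Gamma$, we can successively write $\gamma_n=\omega_{n+1}+S\gamma_{n+1}$ for $n\ge k$, with $\omega_{n+1}\in L$ and $\gamma_{n+1}\in\Gamma$. This assigns to $\lambda$ an infinite word $\omega$ such that $\lambda=T_{\omega_1\dots\omega_n}\gamma_n$ for all $n\ge k$. By \eqref{A},
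\begin{equation}\label{limit}
X_n(\omega)+\gamma_n=S^{-n}(x+\lambda)\longrightarrow0 .
\end{equation}
This has three consequences.
\begin{itemize}
\item The word $\omega$ lies in $\cN(F)$, because $-\gamma_n\in F$.
\item By \eqref{B}, $\phi(x+\lambda)=P_x[\omega_1\dots\omega_n]\,\phi(X_n(\omega)+\gamma_n)$. Letting $n\to\infty$ and using $\phi(0)=1$, we get $\phi(x+\lambda)=P_x(\{\omega\})$.
\item Different frequencies receive different words. Indeed, suppose that $\lambda'$, with sequence $\gamma_n'$, also receives $\omega$. By \eqref{limit}, the sequences $\gamma_n$ and $\gamma_n'$ are bounded, so they take finitely many values, and their difference $S^{-n}(\lambda-\lambda')$ tends to $0$. The difference is therefore eventually $0$, so $\lambda=\lambda'$.
\end{itemize}
Thus the terms of $Q_\Lambda(x)$ are the masses of distinct points of $\cN(F)$, and $Q_\Lambda(x)\le P_x(\cN(F))$.
\end{proof}

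\section{Proof of Theorem \ref{main}}\label{sec:main}

(1) Take $z\in F$ and $l^0\in L$ with $W(\sigma_{l^0}z)>0$. For all small $v\in V$ we also have $W(\sigma_{l^0}(z+v))>0$. By invariance, $\sigma_{l^0}(z+v)$ and $\sigma_{l^0}z$ lie in $F$, so their difference $S^{-1}v$ lies in $V$. Hence $S^{-1}V=V$. The second coordinate of $\sigma_{l^0}z\in F$ is $S_2^{-1}(y_0+l_2^0)=y_0$.

(2) Let $m_1(u)=(\#B_1)^{-1}\sum_{a\in B_1}e(a\cdot u)$. By \eqref{E}, $m(u,0)=m_1(u)$. Since $S^{-k}(u,0)=(S_1^{-k}u,0)$, formula \eqref{scale} for $\mu$ and for $\mu_1$ gives $\hat\mu(u,0)=\hat\mu_1(u)$. Parseval's identity for the unit vector $t\mapsto e(-u\cdot t)$ of $L^2(\mu_1)$ now gives
\[
Q_\Gamma(u,y_0)=\sum_{\lambda_1\in\Lambda_1}|\hat\mu_1(u+\lambda_1)|^2=1\qquad(u\in\R^r).
\]
The function $\hat\mu_1$ vanishes at differences of distinct points of $\Lambda_1$ and is nonzero near $0$. So $\Gamma$ has finitely many points in each bounded set. Clearly $-\Gamma\subset F$. Proposition~\ref{crit} gives \eqref{goal}. \qed

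\section{The equal-fibre hypothesis is automatic}\label{sec:fib}

For $y_0=0$, the next statement is shown in the proof of \cite[Corollary 4.5]{DJ09}, using a lemma of \cite{DJ07}. Related structure results appear in \cite{DHL}. We give a direct proof for every $y_0$.

\begin{proposition}\label{fib}
If $F=\R^r\times\{y_0\}$ is invariant, then \eqref{E} and \textup{(H)} hold. In particular, \eqref{E} can be deleted from Theorem~\ref{main}.
\end{proposition}

\begin{proof}
We use part (1) of Theorem~\ref{main}. Fix $z\in F$. Put $L_0=L_1\times\{l_2^0\}$, and $H_a=\{\eta:(a,\eta)\in B\}$ for $a\in B_1$. For $l\in L_0$ we have $\sigma_lz=(u_*+S_1^{-1}l_1,\,y_0)$, with $u_*$ independent of $l$.

For $l\in L\setminus L_0$, the set $\sigma_lF=\sigma_lz+V$ is disjoint from $F$, so $m$ vanishes on it by invariance. The functions $u\mapsto e(a\cdot u)$, $a\in B_1$, are linearly independent. Hence $\sum_{\eta\in H_a}e\big((a,\eta)\cdot\sigma_lz\big)=0$ for every $a\in B_1$.

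Now fix $b'=(a',\eta')\in B$ and sum \eqref{rows}, with $x=z$, over $b\in\{a\}\times H_a$. Only the terms with $l\in L_0$ survive, and we obtain
\[
\Big(\sum_{l_1\in L_1}e\big((a-a')\cdot(u_*+S_1^{-1}l_1)\big)\Big)\Big(\sum_{\eta\in H_a}e\big((\eta-\eta')\cdot y_0\big)\Big)=N\delta_{aa'}.
\]
For $a=a'$ this says that $\#L_1\sum_{\eta\in H_a}e(\eta\cdot y_0)=Ne(\eta'\cdot y_0)$ for every $\eta'\in H_a$. So $e(\eta\cdot y_0)$ is constant on $H_a$, and $\#L_1\,\#H_a=N$. This proves \eqref{E} and shows that $\#B_1=\#L_1$. For $a\ne a'$, the second factor has modulus $\#H_a\neq0$, so the first factor vanishes. This proves (H).
\end{proof}

\begin{corollary}[{\cite[Corollary 4.5]{DJ09}}, without (O)]\label{cor}
Let $F=\R^r\times\{0\}$ be invariant, so that $l_2^0=0$. Let $\Lambda_1$ be a spectrum of $\mu_1$ that consists of $S_1$-periods of $|m_1|$ and satisfies $\Lambda_1\subset L_1+S_1\Lambda_1$. Then \eqref{goal} holds with $\Gamma=\Lambda_1\times\{0\}$.
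\end{corollary}

\begin{proof}
Clearly $\Gamma\subset L+S\Gamma$. For $\lambda_1\in\Lambda_1$ and $n\ge0$ we have $|m_1(S_1^n\lambda_1)|=|m_1(0)|=1$. Since $0\in B_1$, equality in the triangle inequality gives $a\cdot S_1^n\lambda_1\in\Z$ for all $a\in B_1$. Thus $b\cdot S^n(\lambda_1,0)\in\Z$ for all $b\in B$, so $\Gamma\subset G$. Apply Theorem~\ref{main} and Proposition~\ref{fib}.
\end{proof}

\section{Cycles, unions and the planar example}\label{sec:app}

\subsection*{Cycles}
Let $\mathcal C=\{c_j:j\in\Z/p\Z\}$, where $c_{j+1}=\sigma_{l_j}c_j$ with $l_j\in L$, and $W(c_j)=1$ for all $j$. As above, $b\cdot c_j\in\Z$ for all $b\in B$. Also $S^n\mathcal C\subset\mathcal C+\Z^d$, so $\mathcal C\subset G$. Moreover $-c_j=l_j+S(-c_{j+1})$ and $Q_{-\mathcal C}(c_j)\ge\phi(0)=1$. So Proposition~\ref{crit} applies with $F=\mathcal C$ and $\Gamma=-\mathcal C$. This gives \cite[Proposition 3.8]{DJ09}.

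\subsection*{Unions}
If finitely many pairs $(F^{(i)},\Gamma^{(i)})$ satisfy the hypotheses of Proposition~\ref{crit}, then so does $(\bigcup_iF^{(i)},\bigcup_i\Gamma^{(i)})$. Thus \eqref{goal} holds for any finite union of such cycles and of subspaces as in Theorem~\ref{main}. No condition on their intersections is needed; compare \cite[Proposition 3.7]{DJ09}.

\subsection*{The planar example}
Let
\[
R=4I,\qquad B=\{(0,0),(0,2),(1,4),(1,6)\},\qquad L=\{(0,0),(2,0),(2,1),(0,5)\}.
\]
This is a Hadamard triple. Theorem 5.2 of \cite{DJ09} states that $\mu$ has a spectrum, and its proof uses the classification of minimal invariant sets in \cite{CCR}. We show without that classification that
\[
\Lambda=\Big\{\sum_{k=0}^n4^kl_k:\ l_k\in L,\ n\ge0\Big\}
\]
is a spectrum. Like \cite{DJ09}, we use two results of \cite{JP}. First, $\Lambda$ is a spectrum of $\mu$ if and only if $Q_\Lambda\equiv1$. Second, the invariant measure of the maps $t/4$ and $(t+1)/4$ has as a spectrum the set $\Lambda_1$ of finite sums $\sum_{k\ge0}4^ka_k$ with $a_k\in\{0,2\}$.

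Here $W(u,y)=\cos^2(2\pi y)\cos^2(\pi(u+4y))$. From $(u,y)$, the letters $(0,0)$ and $(2,0)$ have total probability $\cos^2(\pi y/2)$, and both replace $y$ by $y/4$. In particular, $F=\R\times\{0\}$ is invariant. Corollary~\ref{cor} applies with the above $\Lambda_1$ and gives $Q_\Lambda=h$, where $h(x)=P_x(\cN(F))$. It remains to show that $h\equiv1$.

Words that use only these two letters lie in $\cN(F)$, so
\[
h(u,y)\ge\prod_{k\ge0}\cos^2\big(4^{-k}\pi y/2\big).
\]
This product is continuous, and its only zero in $[-\frac12,2]$ is $y=1$. Hence $h\ge c$ on $\R\times J$ for some $c>0$, where $J=[-\frac12,\frac34]\cup[\frac54,2]$.

Along any trajectory, the second coordinate satisfies $y_{n+1}\in(y_n+\{0,1,5\})/4$. It therefore approaches $[0,\frac53]$ and eventually stays in $[-\frac12,2]$. If $y_n\in(\frac34,\frac54)$, then $y_{n+1}\in(\frac3{16},\frac9{16})\cup(\frac{23}{16},\frac{25}{16})\subset J$. So $h(X_n)\ge c$ infinitely often along every trajectory.

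By the Markov property, $h(X_n)=P_x(\cN(F)\mid\omega_1,\dots,\omega_n)$. By L\'evy's zero--one law, this converges almost surely to the indicator of $\cN(F)$. The limit cannot be $0$, so $h(x)=1$ for all $x$. \qed

\begin{thebibliography}{99}

\bibitem{AFJ} L.-X. An, Y.-S. Fu and M.-X. Jiang, \emph{Characterization on spectra of self-similar measures and the dual spectral set conjecture}, arXiv:2609.05830 (2026).

\bibitem{CCR} D. Cerveau, J.-P. Conze and A. Raugi, \emph{Ensembles invariants pour un op\'erateur de transfert dans $\R^d$}, Bol. Soc. Brasil. Mat. 27 (1996), 161--186.

\bibitem{CR} J.-P. Conze and A. Raugi, \emph{Fonctions harmoniques pour un op\'erateur de transition et applications}, Bull. Soc. Math. France 118 (1990), 273--310.

\bibitem{DHL} D. E. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

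\bibitem{DJ07} D. E. Dutkay and P. E. T. Jorgensen, \emph{Fourier frequencies in affine iterated function systems}, J. Funct. Anal. 247 (2007), 110--137.

\bibitem{DJ09} D. E. Dutkay and P. E. T. Jorgensen, \emph{Probability and Fourier duality for affine iterated function systems}, Acta Appl. Math. 107 (2009), 293--311; arXiv:0808.2946.

\bibitem{DL} D. E. Dutkay and C.-K. Lai, \emph{Spectral measures generated by arbitrary and random convolutions}, J. Math. Pures Appl. 107 (2017), 183--204.

\bibitem{DLW} D. E. Dutkay, C.-K. Lai and Y. Wang, \emph{Fourier bases and Fourier frames on self-affine measures}, arXiv:1602.04750 (2016).

\bibitem{DPS} D. E. Dutkay, G. Picioroaga and M.-S. Song, \emph{Orthonormal bases generated by Cuntz algebras}, J. Math. Anal. Appl. 409 (2014), 1128--1139.

\bibitem{Gun} R. F. Gundy, \emph{Low-pass filters, martingales, and multiresolution analyses}, Appl. Comput. Harmon. Anal. 9 (2000), 204--219.

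\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{Str} R. S. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

\end{thebibliography}

\end{document}
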